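# A short direct proof of the limit theorems for Poisson–Voronoi and Crofton cells with a large inradius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calka and Schreiber proved limit theorems for the number of vertices and the excess area of the planar typical Poisson–Voronoi cell and the Crofton cell, conditioned on a large inradius. We give one short proof of all four of their theorems. It works directly with the event that a given point lies in the cell, and uses no result on random convex hulls, germ–grain models or stabilization. The proof also shows that three of the printed deviation statements need correction, and it establishes the correct versions.

## 1. Results and previous work

Add the origin to a planar Poisson process of intensity 1, and consider the Voronoi cell of the origin. Condition on the largest disc centred at 0 inside this cell being $D(0,r)$. Let $N_r$ be the number of vertices of the conditioned cell, and let $A_r$ be its area outside $D(0,r)$. Almost sure limits refer to the coupling of [4], recalled in Section 2. Put

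$$a_1=4\pi\,3^{-1/3}\,\Gamma(5/3),\qquad b_1=\Gamma(2/3)\,(\pi/2)^{2/3}\,3^{-1/3}.$$

**Theorem 1** (Theorems 1 and 2 of [4], corrected). *As $r\to\infty$:*

- **(N)** $\mathbf EN_r\sim a_1r^{2/3}$, *and* $N_r/(a_1r^{2/3})\to1$ *in* $L^1$.
- **(A1)** $A_r/r^{2/3}\to 2\pi(4\pi)^{-2/3}b_1$ *in $L^1$ and almost surely.*
- **(A2)** $\operatorname{Var}A_r\sim b_2r^{2/3}$ *with* $b_2>0$.
- **(A3)** $(A_r-\mathbf EA_r)/\sqrt{\operatorname{Var}A_r}$ *converges in law to* $\mathcal N(0,1)$.
- **(A4)** *For every $\eta>0$,*
$$I(\eta):=-\limsup_{r\to\infty} r^{-2/3}\log\mathbf P\big(A_r\ge(1+\eta)\mathbf EA_r\big)>0.$$
*Moreover $I(\eta)/\eta\to2(4\pi)^{1/3}b_1$ as $\eta\to\infty$.*
- **(A5)** *Let $\eta>0$. If $L<4\eta$, there is $Q$ such that*
$$\mathbf P\big(\text{the area of the cell outside }D(0,r+Qr^{-1/3})\text{ is at least }\eta r^{2/3}\big)=O\big(e^{-Lr^{2/3}}\big).$$
*If $L>4\eta$, there is no such $Q$.*
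- **(A6)** *For every $\eta>0$ there is $c>0$ such that $\mathbf P(A_r\le(1-\eta)\mathbf EA_r)\le e^{-cr^{2/3}}$ for all large $r$.*

The Crofton cell is the cell containing 0 of the Poisson line process with intensity $d\rho\,d\theta$. Condition it in the same way, and define $N_r'$ and $A_r'$ accordingly.

**Theorem 2** (Theorems 3 and 4 of [4], corrected). *As $r\to\infty$:*

- $N_r'/r^{1/3}\to2^{4/3}\pi3^{-1/3}\Gamma(5/3)$ *in $L^1$, so the means converge too.*
- $A_r'/r^{4/3}\to2\pi^{1/3}b_1$ *in $L^1$ and almost surely.*
- $\operatorname{Var}A_r'\sim b_2'r^{7/3}$ *with $b_2'>0$, and* (A3) *holds for $A_r'$.*
- (A4) *and* (A6) *hold for $A_r'$ with $r^{1/3}$ in place of $r^{2/3}$, and with* $I(\eta)/\eta\to2\pi^{1/3}b_1$.
- *Consider the probability that the area outside $D(0,r+Qr^{1/3})$ is at least $\eta r^{4/3}$. It is $O(e^{-Lr^{1/3}})$ for some $Q$ if $L<\eta$, and for no $Q$ if $L>\eta$.*

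### The three corrections

Theorem 1 departs from [4] in three places. In each, the printed statement is false and is disproved here. The same applies to the Crofton cell.

1. In (A4), the printed limit is $(4\pi)^{1/3}b_1$. The true limit is twice this.
2. In (A5), the bound is claimed for every $L$. The true threshold is $4\eta$. The counterexample is a single empty box (Section 5.2).
3. In (A6), the event is printed with "$\ge$", so its probability tends to 1 by (A1). With the intended "$\le$", the claim is $\liminf\log(-\log\mathbf P)/\log r\ge2/3$. Our (A6) is stronger.

### Previous proofs

The proof in [4] inverts the plane and compares the resulting convex hull with homogeneous Poisson hulls in a disc. It then imports:

- a circumradius estimate of Calka [2];
- the mean asymptotics of Rényi and Sulanke [13] and the laws of large numbers of Massé [11], for both a disc and a square;
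- variance asymptotics, central limit theorems and deviation estimates from Bräker and Hsing [1] and from several papers of Schreiber, including [14, 15].

Later work gives other routes to parts of the theorem, in much greater generality.

- Calka, Demichel and Enriquez [3] compute the asymptotic means without inversion, for a cell containing a given convex body.
- Schreiber and Yukich [16] and Calka, Schreiber and Yukich [5] obtain variance asymptotics and central limit theorems for hulls in a ball of any dimension. They use paraboloid growth processes and stabilization.
- Grote and Thäle [6] build cumulant estimates on that theory and apply them to face numbers of conditioned cells. Their tail bounds do not reach the speed in (A4) and (A6).
- Pardon [12] and Thäle [17] prove quantitative central limit theorems for random polygons in any planar convex body.

### What is new

The contribution is a complete proof of Theorems 1 and 2 that needs none of these results. The corrections and the stronger form of (A6) come out of the same proof. I know of no earlier self-contained proof.

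The individual devices are familiar. The parabolic scaling is an area-preserving variant of that in [5, 16]. Computing means from empty caps goes back to [13] and is done for cells in [3]. Integrating joint cumulants of vacancy indicators is standard for Boolean models; see Heinrich [7]. Bounds on local contributions by one exponential variable appear in work on random polygons, for example [17].

Beyond basic properties of Poisson processes, we use three textbook facts.

**Mecke's formula** [10, Chapter 4]. For a Poisson process $\Pi$ with diffuse intensity $\mu$, and $f\ge0$,
$$\mathbf E\sum_{z\ne z'\in\Pi}f(z,z',\Pi)=\iint\mathbf Ef(z,z',\Pi\cup\{z,z'\})\,\mu(dz)\,\mu(dz').$$

**Hoeffding's inequality** [8]. A sum $X$ of $n$ independent variables with values in $[0,M]$ satisfies $\mathbf P(|X-\mathbf EX|\ge s)\le2e^{-2s^2/(nM^2)}$.

**Cumulants** [9, Section 6.1]. The joint cumulant of $X_1,\dots,X_k$ is
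$$\kappa(X_1,\dots,X_k)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\mathbf E\prod_{i\in B}X_i,$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. It vanishes if the variables split into two nonempty independent groups. Write $\kappa_k(X)=\kappa(X,\dots,X)$. Variables of mean 0 and variance 1 converge in law to $\mathcal N(0,1)$ if $\kappa_k\to0$ for every $k\ge3$.

## 2. One model for both cells

Identify $\mathbb R^2$ with $\mathbb C$, and write $|\cdot|$ also for area. Fix $\gamma\in\{0,1\}$. For $t\ge1$, let $\Pi=\Pi_t$ be a Poisson process on $S=\{|z|>1\}$ with intensity $\mu(dz)=t|z|^{-\gamma}dz$. As in [4], the processes are coupled so that $\Pi_t$ increases with $t$. A point $z$ stands for the line $\{x:\langle x,z\rangle=|z|^2\}$. Put

$$K^\circ=\{x:\langle x,z\rangle\le|z|^2\text{ for all }z\in\Pi\},\qquad T=\{x:\operatorname{Re}x>1\},\qquad K=K^\circ\setminus T.$$

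Let $N$ be the number of vertices of $K$, and set

$$W=t\,|K\cap S|,\qquad\varepsilon=t^{-1/3},\qquad\ell=2\pi/\varepsilon .$$

Given the point of a Poisson process nearest to the origin, the other points form the same Poisson process restricted to larger distances. Hence both conditioned cells are distributed, up to rotation, as $rK$, with the following parameters. In the Voronoi case, $z$ corresponds to the nucleus $2rz$.

| Cell | $\gamma$ | $t$ | $\ell$ | Area outside $D(0,r)$ |
|---|---|---|---|---|
| Voronoi | $0$ | $4r^2$ | $2\pi4^{1/3}r^{2/3}$ | $W/4$ |
| Crofton | $1$ | $r$ | $2\pi r^{1/3}$ | $rW$ |

Give $x\in S$ a *position* $u\in\mathbb R/\ell\mathbb Z$ and a *height* $h>0$ by writing

$$x=R(h)e^{i\varepsilon u},\qquad R(h)=\sqrt{1+2\varepsilon^2h}.$$

Positions and their differences are represented in $(-\ell/2,\ell/2]$. In these coordinates,

$$t\,dx=du\,dh,\qquad\mu(dx)=R(h)^{-\gamma}du\,dh\le du\,dh.$$

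So, with $\xi_x=\mathbf 1\{x\in K^\circ\}$,

$$W=\int_{S\setminus T}\xi_{(u,h)}\,du\,dh.$$

Let $W_{\le Q}$ and $W_{>Q}$ be the parts of this integral over $h\le Q$ and $h>Q$. Finally, put

$$m(h)=\frac{4\sqrt2}{3}h^{3/2},\qquad w=\int_0^\infty e^{-m(h)}dh=2^{-2/3}3^{-1/3}\Gamma(2/3)=\pi^{-2/3}b_1 .$$

We prove the following theorem. Section 6 translates it into Theorems 1 and 2.

**Theorem 3.** *As $t\to\infty$:*

**(a)** $\mathbf EW/\ell\to w$, *and* $N/\ell\to4w/3$ *in* $L^1$.

**(b)** $\operatorname{Var}W/\ell\to\sigma^2\in(0,\infty)$, *and* $(W-\mathbf EW)/\sqrt{\operatorname{Var}W}$ *converges in law to* $\mathcal N(0,1)$.

**(c)** *For every $a>0$,*
$$\limsup\ell^{-1}\log\mathbf P(W_{>Q}\ge a\ell)\le-\lambda a+\frac{e^{1-Q}}{1-\lambda}\qquad(Q\ge1,\ 0<\lambda<1),\tag{1}$$
$$\liminf\ell^{-1}\log\mathbf P(W_{>Q}\ge a\ell)\ge-a\qquad(Q\ge0).\tag{2}$$

**(d)** *For every $\delta>0$ there is $c>0$ such that $\mathbf P(|W-\mathbf EW|\ge\delta\ell)\le e^{-c\ell}$ for large $t$. Also $W/\ell\to w$ in $L^1$ and almost surely.*

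### Caps

The *cap* of $x\in S$ is the set of lines that cut $x$ off:
$$C_x=\{z\in S:\langle x,z\rangle>|z|^2\}.$$
Thus $\xi_x=1$ exactly when $\Pi\cap C_x=\varnothing$.

Let $x=(u,h)$ and $z=(u+v,y)$. Then $z\in C_x$ means $R(y)<R(h)\cos\varepsilon v$. Squaring shows that this is equivalent to

$$|\varepsilon v|<\frac\pi2\quad\text{and}\quad y<\cos^2(\varepsilon v)\Big(h-\frac{\tan^2\varepsilon v}{2\varepsilon^2}\Big).\tag{3}$$

The limiting shape is the parabolic cap
$$\Lambda_{(u,h)}=\{(u+v,y):0<y<h-v^2/2\}\subset\mathbb R\times(0,\infty),$$
which has area $m(h)$.

**Lemma.** *Let $x=(u,h)$ and $p(h)=\mathbf E\xi_x=e^{-\mu(C_x)}$.*

1. *If the line $z=(u+v,y)\in S$ cuts off $x$ or passes through $x$, then $|v|<\sqrt{2h}$ and $y\le h$. If $x\in T$, then $|u|<\sqrt{2h}$.*
2. *For $x,x'$ with fixed coordinates, $\mu(C_x\cup C_{x'})\to|\Lambda_x\cup\Lambda_{x'}|$. In particular $p(h)\to e^{-m(h)}$.*
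3. *For all $t\ge1$, $p(h)\le e^{\pi-2\sqrt h}$.*

*Proof.* Since $|\tan s|\ge|s|$ for $|s|<\pi/2$, condition (3) implies $0<y\le h-v^2/2$. This remains true when equality is allowed in its second inequality. The statement about $T$ follows from (3) with $z=1$, that is, with $y=0$ and $v=-u$. This proves part 1.

As $\varepsilon$ decreases to 0, $\cos^2\varepsilon v$ increases to 1 and $\varepsilon^{-2}\tan^2\varepsilon v$ decreases to $v^2$. So the region (3) increases to $\Lambda_x$. The density $R(y)^{-\gamma}$ also increases to 1. Monotone convergence gives part 2.

By the same monotonicity, $\mu(C_x)$ is smallest at $t=1$. There $\mu\ge d\rho\,d\theta$ in polar coordinates, so
$$\mu(C_x)\ge\int_{-\pi/2}^{\pi/2}\big(\sqrt{1+2h}\,\cos\theta-1\big)d\theta\ge2\sqrt h-\pi.$$
This proves part 3. ∎

## 3. Means and the number of vertices: proof of (a)

### 3.1. Mean area

Let $q(h)$ be the average over $u$ of $\mathbf P((u,h)\in K)$. By part 1 of the Lemma,
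$$\big(1-2\sqrt{2h}/\ell\big)\,p(h)\le q(h)\le p(h).$$
Hence $q(h)\to e^{-m(h)}$ and $q(h)\le e^{\pi-2\sqrt h}$. By dominated convergence, for every $Q\ge0$,

$$\ell^{-1}\mathbf EW_{>Q}=\int_Q^\infty q(h)\,dh\longrightarrow\int_Q^\infty e^{-m(h)}dh.\tag{4}$$

Taking $Q=0$ gives $\mathbf EW/\ell\to w$.

### 3.2. Mean number of vertices

The convex set $K$ contains the unit disc and has almost surely finite area, so it is bounded. Only finitely many lines meet a bounded set, so $K$ is a polygon.

The point $1$ is interior to $K^\circ$, so the line $\operatorname{Re}x=1$ carries one side and two vertices of $K$. Almost surely no three lines are concurrent. The other $N-2$ vertices therefore correspond exactly to the pairs of Poisson lines that cross at a point of $K$. Let $N_{\le Q}$ and $N_{>Q}$ count these vertices according to their height.

We apply Mecke's formula. Adding two lines does not change whether their crossing point $x$ lies in $K$. Write the lines as $z=\rho e^{i\theta}$ and $z'=\rho'e^{i\theta'}$, so that $\mu(dz)=t\rho^{1-\gamma}d\rho\,d\theta$. For fixed $\theta,\theta'$, the map
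$$x\mapsto(\rho,\rho')=\big(\langle x,e^{i\theta}\rangle,\langle x,e^{i\theta'}\rangle\big)$$
is linear, with Jacobian $|\sin(\theta-\theta')|$.

Now substitute $x=(u,h)$, $\theta=\varepsilon(u+v)$ and $\theta'=\varepsilon(u+v')$. The scale factors multiply to $t^2\varepsilon^3\varepsilon^2=\varepsilon^{-1}$. We get $\mathbf EN_{>Q}=\ell\int_Q^\infty g(h)q(h)\,dh$, where

$$g(h)=\frac12\int_{-v_0}^{v_0}\!\int_{-v_0}^{v_0}\frac{|\sin\varepsilon(v-v')|}{\varepsilon}\,\big(R(h)^2\cos\varepsilon v\,\cos\varepsilon v'\big)^{1-\gamma}dv\,dv'.$$

Here $v_0=\varepsilon^{-1}\arctan(\varepsilon\sqrt{2h})$ expresses the constraints $\rho,\rho'>1$.

As $t\to\infty$, $v_0$ increases to $\sqrt{2h}$, and
$$\frac12\iint_{|v|,|v'|<\sqrt{2h}}|v-v'|\,dv\,dv'=2m(h).$$
So $g(h)\to2m(h)$ and $g(h)\le2m(h)(1+2h)$. Dominated convergence gives

$$\ell^{-1}\mathbf EN_{>Q}\longrightarrow\int_Q^\infty2m(h)e^{-m(h)}dh.\tag{5}$$

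Since $hm'(h)=\frac32m(h)$, integration by parts gives $w=\frac32\int_0^\infty me^{-m}dh$. So (5) with $Q=0$ yields $\mathbf EN/\ell\to4w/3$.

### 3.3. Independence below a fixed height

Fix $Q>0$. For large $\ell$, cut the circle of positions into an even number of equal arcs, of length $d\in[2\sqrt{2Q},4\sqrt{2Q}]$.

By part 1 of the Lemma, the contributions of an arc $J$ to $W_{\le Q}$ and $N_{\le Q}$ depend only on the points of $\Pi$ in the box
$$B(J,Q)=\{(v,y):\operatorname{dist}(v,J)<\sqrt{2Q},\ 0<y\le Q\}.$$
The boxes of the odd-numbered arcs are disjoint, and so are those of the even-numbered arcs. Thus each of $W_{\le Q}$ and $N_{\le Q}$ splits into two sums, each with $O(\ell)$ independent terms.

The contribution of $J$ to $W_{\le Q}$ lies in $[0,dQ]$. Hoeffding's inequality therefore gives, for every $\delta>0$, a constant $c=c(Q,\delta)>0$ with

$$\mathbf P\big(|W_{\le Q}-\mathbf EW_{\le Q}|\ge\delta\ell\big)\le4e^{-c\ell}.\tag{6}$$

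The contribution of $J$ to $N_{\le Q}$ is at most the square of the number of points of $\Pi$ in $B(J,Q)$. That number is Poisson with mean at most $2dQ$. Hence $\operatorname{Var}N_{\le Q}=O(\ell)$. Now
$$\mathbf E|N-\mathbf EN|\le\sqrt{\operatorname{Var}N_{\le Q}}+2\,\mathbf EN_{>Q}.$$
Divide by $\ell$, let $t\to\infty$, and then let $Q\to\infty$. By (5), $\mathbf E|N-\mathbf EN|=o(\ell)$. This proves (a). ∎

## 4. Variance and central limit theorem: proof of (b)

In this section, integrals over $S$ are taken with respect to $du\,dh$. All moments of $W$ are finite, because Minkowski's inequality gives $\|W\|_k\le\ell\int_0^\infty p(h)^{1/k}dh$. By Fubini's theorem,

$$\kappa_k(W)=\int_{(S\setminus T)^k}\kappa(\xi_{x_1},\dots,\xi_{x_k}).$$

Let $h$ be the greatest of the heights of $x_1,\dots,x_k$. The integrand has two properties.

- **It is at most $c_k\,p(h)$ in absolute value**, where $c_k$ depends only on $k$. In each product defining $\kappa$, the factor containing the highest point is at most $p(h)$, and the other factors are at most 1.
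- **It vanishes unless all positions are within $2(k-1)\sqrt{2h}$ of each other.** If the intersection graph of the caps $C_{x_i}$ is disconnected, the variables split into two independent groups. By the Lemma, points whose caps intersect have positions within $2\sqrt{2h}$ of each other.

So, once the highest point is fixed, each other point is confined to a box of area at most $4kh\sqrt{2h}$. Therefore

$$|\kappa_k(W)|\le k\,c_k\,\ell\int_0^\infty\big(4kh\sqrt{2h}\big)^{k-1}e^{\pi-2\sqrt h}\,dh=O(\ell).\tag{7}$$

Now take $k=2$. If a pair with nonzero covariance has a point in $T$, then both positions satisfy $|u|\le3\sqrt{2h}$. Such pairs contribute $O\big(\int_0^\infty h^2p(h)\,dh\big)=O(1)$ to the integral over $S^2$. By rotation invariance of $K^\circ$,

$$\operatorname{Var}W=\ell\int_0^\infty\!\!\int_0^\infty\!\!\int_{-\ell/2}^{\ell/2}\operatorname{Cov}\big(\xi_{(0,h)},\xi_{(u,h')}\big)\,du\,dh\,dh'+O(1).$$

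The covariance is explicit:
$$\operatorname{Cov}(\xi_x,\xi_{x'})=e^{-\mu(C_x\cup C_{x'})}-e^{-\mu(C_x)-\mu(C_{x'})}.$$
Part 2 of the Lemma gives its limit. The two properties above, with part 3 of the Lemma, give an integrable majorant independent of $t$. Hence $\operatorname{Var}W/\ell$ converges to

$$\sigma^2=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\mathbb R}e^{-m(h)-m(h')}\Big(e^{|\Lambda_{(0,h)}\cap\Lambda_{(u,h')}|}-1\Big)\,du\,dh\,dh'<\infty.$$

The integrand is nonnegative, and it is positive when $|u|<\sqrt{2h}$. So $\sigma^2>0$.

By (7), the $k$th cumulant of $(W-\mathbf EW)/\sqrt{\operatorname{Var}W}$ is $O(\ell^{1-k/2})$ for $k\ge3$. It tends to 0, which proves (b). ∎

## 5. Deviations: proof of (c) and (d)

### 5.1. The upper bound (1)

Cut the circle into $n=\lceil\ell\rceil$ equal arcs, of length $d=\ell/n\le1$. Let $Y_j$ be the height of the lowest point of $\Pi$ above the $j$th arc. The $Y_j$ are independent.

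Put $M=\varepsilon^{-3/2}$ and $\beta=d/R(M)$. Then $M/\ell\to\infty$, and $\beta\to1$ because $R(M)^2=1+2\sqrt\varepsilon$. Below height $M$, the density of $\mu$ is at least $1/R(M)$. Hence

$$\mathbf P(Y_j>y)\le e^{-\beta y}\qquad(0\le y\le M).$$

A point $(u,h)\in K$ above the $j$th arc is not cut off by the lowest point of that arc. So (3), with $|v|\le1$, gives
$$Y_j\ge h\cos^2\varepsilon-\tfrac12.$$
If $Y_j\le M$ and $t$ is large, it follows that
$$h\le(Y_j+\tfrac12)(1+\tan^2\varepsilon)\le Y_j+1.$$
Thus, outside an event of probability at most $ne^{-\beta M}$,

$$W_{>Q}\le\sum_{j=1}^nZ_j,\qquad Z_j=\big(\min(Y_j,M)+1-Q\big)_+ .$$

For $Q\ge1$ and $t$ so large that $\beta>\lambda$,
$$\mathbf Ee^{\lambda Z_j}=1+\int_0^\infty\lambda e^{\lambda s}\,\mathbf P(Z_j>s)\,ds\le1+\frac{e^{-\beta(Q-1)}}{\beta-\lambda}.$$
Markov's inequality now gives
$$\mathbf P(W_{>Q}\ge a\ell)\le ne^{-\beta M}+\exp\Big(-\lambda a\ell+n\,\frac{e^{-\beta(Q-1)}}{\beta-\lambda}\Big).$$
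The first term decays faster than any exponential in $\ell$. Since $\beta\to1$ and $n/\ell\to1$, this proves (1).

### 5.2. The lower bound (2)

Fix $H>Q+2a$. Let $J$ be the arc of length $a\ell/(H-Q)<\ell/2$ centred at position $\ell/2$. Points above $J$ have negative real part, so they are not in $T$.

Suppose that the box $B(J,H)$ contains no point of $\Pi$. By part 1 of the Lemma, $J\times(0,H]\subset K$. Hence $W_{>Q}\ge a\ell$. Since $\mu\le du\,dh$,

$$\mathbf P(W_{>Q}\ge a\ell)\ge\exp\Big(-\frac{H}{H-Q}\,a\ell-2H\sqrt{2H}\Big).$$

Let $t\to\infty$ and then $H\to\infty$. This proves (2), and hence (c). ∎

### 5.3. Concentration and the strong law

Given $\delta>0$, choose $Q\ge1$ so large that
$$\int_Q^\infty e^{-m(h)}dh<\delta/2\qquad\text{and}\qquad2e^{1-Q}<\delta/4.$$
By (4), $\mathbf EW_{>Q}<\delta\ell/2$ for large $t$. So $|W-\mathbf EW|\ge\delta\ell$ implies
$$|W_{\le Q}-\mathbf EW_{\le Q}|\ge\delta\ell/2\qquad\text{or}\qquad W_{>Q}\ge\delta\ell/2.$$
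Both events have probability exponentially small in $\ell$, by (6) and by (1) with $\lambda=1/2$. This is the first claim of (d).

Since $\ell=2\pi t^{1/3}$, these bounds are summable over integer $t$. By the Borel–Cantelli lemma, $W/\ell\to w$ almost surely along the integers.

The area $W(t)/t=|K\cap S|$ is nonincreasing in $t$. So for $k\le t\le k+1$,
$$\frac{W(k+1)}{k+1}\le\frac{W(t)}t\le\frac{W(k)}k,$$
and the limit holds along real $t$. Convergence in $L^1$ follows from (a) and (b). This completes the proof of Theorem 3. ∎

## 6. Proof of Theorems 1 and 2

Substitute the table of Section 2 and the value of $w$ into Theorem 3. For both cells:

- part (a) gives the statement on the number of vertices;
- part (b) gives (A2) and (A3), with $b_2=4^{1/3}\pi\sigma^2/8$ and $b_2'=2\pi\sigma^2$;
- part (d), together with $\mathbf EW\sim w\ell$, gives (A1), (A6) and $I(\eta)>0$.

Two statements remain.

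**The limit in (A4).** Put
$$F(\eta)=-\limsup\ell^{-1}\log\mathbf P\big(W\ge(1+\eta)\mathbf EW\big).$$
For large $t$, the threshold $(1+\eta)\mathbf EW$ lies between $\eta w\ell$ and $(\eta+2)w\ell$. Also $W\le\ell+W_{>1}$. So, for $\eta w>1$, (1) with $Q=1$ and (2) with $Q=0$ give
$$\lambda(\eta w-1)-\frac1{1-\lambda}\le F(\eta)\le(\eta+2)w .$$
As $\lambda<1$ is arbitrary, $F(\eta)/\eta\to w$.

For the Voronoi cell $I=2\pi4^{1/3}F$, so $I(\eta)/\eta\to2(4\pi)^{1/3}b_1$. For the Crofton cell $I=2\pi F$, so $I(\eta)/\eta\to2\pi^{1/3}b_1$.

**(A5).** The probability decreases with $Q$, so we may assume $Q\ge1$. After scaling by $1/r$, the circle in the statement has height tending to $4^{2/3}Q$ for the Voronoi cell, and decreasing to $Q$ for the Crofton cell. In both cases the height lies in $[Q,3Q]$ for large $r$.

The probability in question therefore lies between
$$\mathbf P(W_{>3Q}\ge a\ell)\qquad\text{and}\qquad\mathbf P(W_{>Q}\ge a\ell),$$
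where the constant $a$ is defined by $a\ell=4\eta r^{2/3}$ for the Voronoi cell and by $a\ell=\eta r^{1/3}$ for the Crofton cell.

By (2), this probability is at least $e^{-(a+o(1))\ell}$ for every $Q$. Given any $a'<a$, (1) makes it $O(e^{-a'\ell})$ once we choose $\lambda$ close to 1 and then $Q$ large. These are the two assertions of (A5), for each cell. ∎
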